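\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\title[Trees under the maximum norm]{Trees under the maximum norm: coefficient one at vanishing distortion, and hardness of the exact dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
A tree with $t$ leaves needs at least $\ceil{\log_2t}$ dimensions for an
isometric embedding under the maximum norm, and Chalmers recently showed
that this many need not suffice. We prove that the leaf bound is
asymptotically correct once an arbitrarily small distortion is allowed.
For all positive edge lengths, the whole metric realization embeds with
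distortion $1+\eps$ in $\log_2t+O_\eps((\log\log t)^2)$ dimensions.
More generally, for every tree and every non-integer distortion, we
determine the dimension required by the worst edge lengths up to an error
of the same order. We also prove that it is NP-complete to decide whether
a cubic tree attains the leaf bound isometrically, even if the norm may be
chosen freely. The best coefficient for isometric embeddings remains open.
\end{abstract}
\maketitle

\section{Introduction}

To what extent do the leaves of a tree determine its dimension?
Give the edges of a finite tree $T$ positive lengths, and let $d$ be the
path metric on its \emph{metric realization}, in which every edge is an
interval. A map $f$ from the realization to a normed space has
\emph{distortion} at most $\Delta$ if, after rescaling,
\[
 d(x,y)/\Delta\le\|f(x)-f(y)\|\le d(x,y)
\]
for all points $x,y$. Let $D_\Delta(T)$ be the least $k$ such that, for
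every choice of lengths, there is such a map into $\ell_\infty^k$.
The isometric dimension is $D(T)=D_1(T)$. Logarithms are to base two
unless another base is shown.

For a tree with $t$ leaves, Linial, London and Rabinovich \cite{LLR}
proved $D(T)=O(\log t)$. Fitzpatrick and Nowakowski \cite{FN} proved the
\emph{leaf bound}
\begin{equation}\label{eq:leaf}
 D(T)\ge\ceil{\log t}
\end{equation}
and asked whether it can be strict. Aksoy, K{\i}l{\i}\c{c} and Ko\c{c}ak
\cite{AKK} conjectured that it cannot. Brigham, Chartrand, Dutton and
Zhang \cite{BCDZ} obtained an upper bound of about $1.44\log t$ and asked
for the best coefficient. Chalmers \cite{Chalmers} recently found a
$32$-leaf tree of dimension six and lowered the coefficient to $1.162832$.
He asked whether \eqref{eq:leaf} is correct up to an additive constant,
or at least up to a term of lower order.

Our first theorem gives coefficient one for every distortion $1+\eps$.
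It also gives the optimal coefficient for every larger non-integer
distortion. The shape of the tree affects only the error term.

\begin{theorem}\label{thm:main}
For $0<\eps<1$, every tree with $t\ge4$ leaves satisfies
\[
 \ceil{\log t}\le D_{1+\eps}(T)\le
 \log t+O\left(\frac{\log\log t}{\eps}\,\log\frac{\log t}{\eps}\right),
\]
with an absolute implied constant. For every non-integer $\Delta>1$,
\[
 D_\Delta(T)=\frac{\log t}{\log\ceil{\Delta}}
 +O_\Delta\bigl((\log\log t)^2\bigr).
\]
\end{theorem}

The distortion may tend to one as the tree grows. For example,
$(1+o(1))\log t$ dimensions suffice for distortion
$1+(\log\log t)^3/\log t$, and no other choice of norms gives a smaller
coefficient. The theorem does not cover $\eps=0$, so it does not settle
the isometric questions of \cite{BCDZ,Chalmers}.

Low-dimensional embeddings of trees with distortion have been studied
before. Gupta, Krauthgamer and Lee \cite{GKL} embedded doubling trees with
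bounded dimension and distortion. Lee, de Mesmay and Moharrami \cite{LMM}
embedded every $n$-vertex tree into $\ell_1^{C(\eps)\log n}$ with
distortion $1+\eps$. These results do not identify a leading constant.

Our second theorem concerns the exact value of $D(T)$. After the failure
of equality in \eqref{eq:leaf}, one might hope for a corrected formula,
such as the one found in \cite{Chalmers} for a family of three-branch
trees. No efficiently computable formula exists unless
$\mathrm P=\mathrm{NP}$. Call a tree \emph{cubic} if all its degrees are
one or three.

\begin{theorem}\label{thm:hard}
Given a cubic tree $T$ with $2^m$ leaves and unit edge lengths, it is
NP-complete to decide whether $D(T)=m$. It is also NP-complete to decide
whether the vertices of $T$ embed isometrically into some normed space
of dimension $m$.
\end{theorem}

The second assertion concerns the isometric dimension over all norms, as
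considered in \cite{LLR}. For general finite metrics, Edmonds
\cite{Edmonds} proved NP-completeness already for $\ell_\infty^3$.
For trees $m$ must grow, since only finitely many cubic trees embed in
any fixed dimension.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:distortion}.
Theorem~\ref{thm:hard} is proved in Sections~\ref{sec:hard}
and~\ref{sec:rigid}, which are independent of
Section~\ref{sec:distortion}.

\section{Preliminaries}\label{sec:prelim}

Root $T$ at a vertex $o$ that is not a leaf, and picture the root at the
top. The \emph{depth} of a point $u$ of the realization is $|u|=d(o,u)$.
For $a\le|u|$, write $u[a]$ for the point of depth $a$ on the path from
$o$ to $u$, with $u[a]=o$ when $a<0$. The \emph{meet} of two points $x,y$
is the deepest point $v$ common to their root paths. The paths from $v$
to $x$ and to $y$ are their \emph{arms}.

A \emph{slope} is a Borel function $\sigma$ from the realization to
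$[-1,1]$. It defines the \emph{coordinate}
$f(u)=\int_0^{|u|}\sigma(u[a])\,da$. Then
\begin{equation}\label{eq:arms}
 f(x)-f(y)=\int_{|v|}^{|x|}\sigma(x[a])\,da
           -\int_{|v|}^{|y|}\sigma(y[a])\,da,
\end{equation}
so every coordinate is $1$-Lipschitz. The constant slope $1$ gives the
depth.

For isometric embeddings it is enough to orient the edges. A family of
orientations \emph{covers} $T$ if each path between two leaves is directed
in at least one of them. Whatever the edge lengths, the least size of a
cover equals the isometric $\ell_\infty$-dimension of the vertex set and
of the realization; see \cite[Corollary~26]{FN} and
\cite[Proposition~3]{Chalmers}.

\subsection{Sets realized by branches}
Let $Q_m=\{0,1\}^m$. An \emph{$r$-face} is a subcube with $r$ free
coordinates, and a \emph{down-set} is a set closed under changing ones to
zeros. A nonempty set $U\subseteq Q_m$ is \emph{unate} with \emph{corner}
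$a$ if it is closed under changing any coordinate to its value in $a$.
We use three immediate consequences of this definition.
\begin{enumerate}
\item[(U1)] A unate set is connected in the cube graph. Its complement is
unate or empty.
\item[(U2)] If an $r$-face contained in $U$ misses a corner of $U$, then
$U$ contains an $(r+1)$-face.
\item[(U3)] If two corners of $U$ differ in a coordinate, then reflection
in that coordinate preserves $U$.
\end{enumerate}

A \emph{branch} is either a single edge, written $1$, or an edge with two
branches $A,B$ attached at its lower end, written $(A,B)$. The perfect
branches and the combs are defined by
\[
 F_0=C_1=1,\qquad F_{r+1}=(F_r,F_r),\qquad C_{n+1}=(C_n,1).
\]
The branch $1$ \emph{realizes} every singleton. The branch $(A,B)$
realizes every unate set that is the disjoint union of a set realized by
$A$ and a set realized by $B$. A realized set therefore has one point for
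each leaf. Such sets are called tight interfaces in \cite{Chalmers}, and
the next lemma is taken from that paper. We include a short proof.

\begin{lemma}\label{lem:realize}
Let $T$ be a cubic tree with $2^m$ leaves. Then $D(T)=m$ if and only if
the three branches at the root realize three sets partitioning $Q_m$.
Moreover, $F_r$ realizes exactly the $r$-faces, and $C_n$ realizes every
unate set with $n$ points.
\end{lemma}
\begin{proof}
Describe $m$ orientations by giving each edge $e$ a word $a_e\in Q_m$,
where a zero means that $e$ points downward. For a leaf $x$ below $e$, let
$E_{e,x}$ be the smallest face containing the words of $e$ and of all
later edges on the way to $x$. Suppose distinct edges $e,e'$ descend from
one vertex and lead to leaves $x,x'$. The path from $x$ to $x'$ is
directed in some orientation exactly when $E_{e,x}$ and $E_{e',x'}$ fix
some coordinate to opposite values, that is, when they are disjoint.

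Given a cover, put $U_e=\bigcup_xE_{e,x}$. This set is unate with corner
$a_e$. It contains the sets of its child edges, and sibling edges have
disjoint sets. Hence $|U_e|$ is at least the number of leaves below $e$.
There are $2^m$ leaves, so equality holds throughout, and we obtain the
required partition. Conversely, suppose a partition is realized, with set
$U_e$ at the edge $e$. Let $a_e$ be a corner of $U_e$. Induction from the
leaves gives $E_{e,x}\subseteq U_e$, so the orientations cover $T$.

If two disjoint $r$-faces have a unate union, one of them misses a corner.
By (U2), the union is an $(r+1)$-face. This gives the claim about $F_r$ by
induction. For $C_n$, repeatedly remove a point farthest from a fixed
corner.
\end{proof}

\section{The dimension at non-integer distortion}\label{sec:distortion}

We give each point of the tree one of only $O(\log^2t)$ labels. To
separate two points, we compare the labels on their arms slightly below
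the meet. If the labels agree, a digit of the leaf numbering does the
work. If they differ, a few coordinates that record labels suffice.

An \emph{$N$-labelling} is a map $\lambda$ from the realization to a
finite set $\Lambda$ with two properties. It is constant on each edge with
its upper endpoint removed. Along any path from the root, it changes at
most $N$ times and never returns to an earlier value. In the next two
lemmas, $v$ is the meet of $x$ and $y$.

\begin{lemma}[Equal labels]\label{lem:equal}
Let $q\ge2$ be an integer and put $m=\ceil{\log_qt}$. There are a
$qm$-labelling $\lambda$ with $|\Lambda|\le(qm+1)^2$ and a family of $m$
coordinates with the following property. If
$|v|<a\le\min(|x|,|y|)$ and $\lambda(x[a])=\lambda(y[a])$, then some
coordinate $f$ in the family satisfies
\[
 |f(x)-f(y)|\ge\frac{d(x,y)}{q-1}-2(a-|v|).
\]
\end{lemma}

\begin{lemma}[Different labels]\label{lem:different}
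Let $K=2^\kappa-1$ for an integer $\kappa\ge2$, and let $M$ be a positive
multiple of $\kappa$ with $2^M\ge(K+1)N$. For every $N$-labelling
$\lambda$, there is a family of $KM\ceil{\log|\Lambda|}$ coordinates with
the following property. Let $s=2^j$ and $a=ns$ for integers $j,n$, and
suppose
\[
 a-s\le|v|<a,\qquad |x|,|y|\in[a,a+Ks).
\]
If $\lambda(x[a])\ne\lambda(y[a])$, then some coordinate $f$ in the family
satisfies
\[
 |f(x)-f(y)|\ge d(x,y)-8s.
\]
\end{lemma}

The two families are constructed in the subsections below. We begin by
showing how they combine.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Upper bound.}
Fix an integer $q\ge2$ and $0<\eps<1$, and take the labelling of
Lemma~\ref{lem:equal}. Let $K=2^\kappa-1$ be the least number of this form
with $K\ge32(q-1)/\eps$, and let $M$ be the least multiple of $\kappa$
with $2^M\ge(K+1)qm$. Then $K\le64q/\eps$ and $M\le\log(qm)+2\kappa$.
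Use the depth together with the coordinates from both lemmas. Their
number is at most
\begin{equation}\label{eq:count}
 m+1+KM\ceil{2\log(qm+1)}
 =m+O\left(\frac q\eps\,\log(qm)\,\log\frac{qm}{\eps}\right).
\end{equation}

Let $x,y$ be distinct points with meet $v$, and put $d=d(x,y)$. Choose an
integer power $s$ of two with $Ks/2<d\le Ks$. Let $a$ be the least
multiple of $s$ greater than $|v|$. Both $|x|$ and $|y|$ are less than
$a+Ks$. If one of them is less than $a$, then one arm is shorter than $s$,
and the depths differ by at least $d-2s$. Otherwise one of the two lemmas
applies. In each case some coordinate satisfies
\[
 |f(x)-f(y)|\ge\frac d{q-1}-8s
 \ge\frac d{q-1}-\frac{16d}K
 \ge\frac{(1-\eps/2)\,d}{q-1}
 \ge\frac d{(1+\eps)(q-1)}.
\]
Thus the distortion is at most $(1+\eps)(q-1)$. Taking $q=2$ in
\eqref{eq:count} gives the first upper bound. For the second, take
$q=\ceil\Delta$ and $\eps=\Delta/(q-1)-1$.

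\emph{Lower bound.}
Let $q$ be an integer greater than $\Delta$, and choose $\eta>0$ with
$(2+\eta)/q<2/\Delta$. Give the pendant edges length one and the other
edges total length at most $\eta$. Under an embedding into $\ell_\infty^k$
with distortion $\Delta$, the leaves lie in a box of side $2+\eta$ and are
at least $2/\Delta$ apart. Cut the box into $q^k$ boxes of side
$(2+\eta)/q$. Each contains at most one leaf, so $k\ge\ceil{\log_qt}$.
\end{proof}

The same edge lengths give a lower bound in any $k$-dimensional normed
space. The open balls of radius $1/\Delta$ about the images of the leaves
are disjoint, and their union has diameter at most $2+\eta+2/\Delta$.
The isodiametric inequality gives $t\le(1+\Delta+\Delta\eta/2)^k$.
Hence distortion $1+o(1)$ requires $(1-o(1))\log t$ dimensions in every
norm.

\subsection{Equal labels}
Common prefixes of leaf numbers are a familiar tool for finding lowest
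common ancestors; compare \cite{SV}. For $q=2$, our label amounts to the
length of this prefix.

\begin{proof}[Proof of Lemma~\ref{lem:equal}]
Number the leaves $0,\ldots,t-1$ in depth-first order, and write each
number with $m$ digits in base $q$. The leaves at or below a point $u$
form an interval in this order. Let $\pi(u)$ be the longest common prefix
of their numbers, and let $p(u)$ be its length. Let $\delta(u)$ be the
digit following this prefix in the first of these leaves, with
$\delta(u)=0$ if $p(u)=m$. For $1\le i\le m$, define a slope by
\[
 \sigma_i(u)=
 \begin{cases}
 \dfrac{2\pi_i(u)}{q-1}-1,&i\le p(u),\\[1ex]
 0,&i>p(u).
 \end{cases}
\]
The label of $u$ is the pair of integers
\[
 h(u)=q\,p(u)+\delta(u),\qquad w(u)=(q-1)\sum_i|\sigma_i(u)|.
\]
Both lie between $0$ and $qm$, and $h(u)$ determines $p(u)$ and
$\delta(u)$. As $u$ descends, its interval shrinks. Either the prefix
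lengthens, or it stays fixed and $\delta$ does not decrease. Thus $h$ is
nondecreasing along a root path, and $w$ changes only when $h$ does.
This is therefore a $qm$-labelling.

Suppose $x[a]$ and $y[a]$ have the same label. Their intervals are
disjoint and their prefixes have the same length. We claim that the
prefixes differ. This is clear if the length is $m$. Otherwise the earlier
interval contains two different digits immediately after its prefix. If
the later interval had the same prefix, it would have a strictly larger
value of $\delta$, a contradiction.

Let $r=|x|-|v|$ and $r'=|y|-|v|$, and assume by symmetry that $r\ge r'$.
The values of $w$ agree. Among the positions where the prefixes differ,
there is consequently an $i$ for which $\alpha=\sigma_i(x[a])$ and
$\beta=\sigma_i(y[a])$ satisfy $|\alpha|\ge|\beta|$. In the identity
\[
 \alpha r-\beta r'
 =\tfrac12(\alpha-\beta)(r+r')+\tfrac12(\alpha+\beta)(r-r'),
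\]
the two terms on the right have nonnegative product. Since
$|\alpha-\beta|\ge2/(q-1)$, we get $|\alpha r-\beta r'|\ge d(x,y)/(q-1)$.

On the arm to $x$, the slope $\sigma_i$ equals $\alpha$ from depth $a$
onward, and equals $\alpha$ or $0$ before that. The same holds with
$\beta$ on the arm to $y$. By \eqref{eq:arms}, the difference in this
coordinate is within $2(a-|v|)$ of $\alpha r-\beta r'$.
\end{proof}

\subsection{Different labels}
Here a point must record the labels of its ancestors at every scale.
Widely separated scales share coordinates, as in Assouad's embedding
\cite{Assouad}, and we use nested shifted grids of the kind in
\cite{Chan}. Within a shared coordinate, the smallest scale that sees a
change of label takes priority. There are so few changes that this rarely
disturbs a larger scale.

\begin{proof}[Proof of Lemma~\ref{lem:different}]
A \emph{window} is an interval $[a,a+Ks)$, where $s=2^j$ and $a=ns$ for
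integers $j,n$. Its \emph{scale} is $s$ and its \emph{class} is
$(j\bmod M,\ n\bmod K)$. The windows of one class and one scale partition
$\R$. Since $2^M\equiv1\pmod K$, a left endpoint $n2^{j+M}=(n2^M)2^j$ at
scale $2^{j+M}$ is also a left endpoint in the same class at scale $2^j$.
Hence two windows of the same class are nested or disjoint.

Call the window $[a,a+Ks)$ \emph{active} at a point $u$ if it contains
$|u|$ and
\[
 \lambda(u[a-s])\ne\lambda(u[a]).
\]
No window is active at $o$. For $u\ne o$, the label is constant on a final
stretch of the root path to $u$, so all sufficiently short windows are
inactive there. For each class we may therefore define a function $g$ as
follows. If $[a,a+Ks)$ is the shortest window of the class active at $u$,
put $g(u)=\lambda(u[a])$. If no window of the class is active, put
$g(u)=\lambda(o)$. There are countably many windows, so $g$ is Borel.

Encode the labels by distinct vectors in
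$\{-1,1\}^{\ceil{\log|\Lambda|}}$, and use each entry of the encoded
function $g$ as a slope. The $KM$ classes give the stated number of
coordinates.

Now take $x,y,s,a$ as in the lemma, and consider the class of
$W=[a,a+Ks)$. We have $x[a-s]=y[a-s]$, whereas the labels at depth $a$
differ. After exchanging $x$ and $y$ if necessary,
\begin{equation}\label{eq:active}
 \lambda(x[a-s])\ne\lambda(x[a]).
\end{equation}

Call a point $u$ on either arm \emph{exceptional} if $|u|<a$, or if some
window of this class shorter than $W$ is active at $u$. Such a window has
scale at most $2^{-M}s$. In the second case, therefore, $u$ lies at most
$(K+1)2^{-M}s$ below a change of label on its root path. The exceptional
points on each arm have total length at most
\[
 s+N(K+1)2^{-M}s\le2s.
\]

By \eqref{eq:active}, $g(u)=\lambda(x[a])$ at every nonexceptional point
$u$ on the arm to $x$. Consider a nonexceptional point $u$ on the arm to
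$y$. Any window of the class active at $u$ contains $W$. Whether such a
window is active, and which label it supplies, depend only on $y[a]$.
Hence $g$ has a single value $\ell$ at all these points.

We claim that $\ell\ne\lambda(x[a])$. If the window supplying $\ell$
begins at $a$, then $\ell=\lambda(y[a])$ and the claim is our hypothesis.
Otherwise that window begins at or before $a-s$, or no window is active.
In both cases $\ell$ occurs on the path from $o$ to $y[a-s]=x[a-s]$.
Labels never return, so \eqref{eq:active} proves the claim.

Some slope is therefore $1$ on the nonexceptional part of one arm and
$-1$ on the nonexceptional part of the other. The exceptional parts have
total length at most $4s$, and \eqref{eq:arms} gives
$|f(x)-f(y)|\ge d(x,y)-8s$.
\end{proof}

\section{Hardness of the isometric dimension}\label{sec:hard}

By Lemma~\ref{lem:realize}, attaining the leaf bound is a partition
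problem in the cube. We can make the tree confine this problem to the
difference of any two nested down-sets.

\begin{proposition}\label{prop:encode}
Let $G'\subseteq G\subseteq Q_n$ be down-sets, and let $n_1,\ldots,n_p$ be
positive integers with sum $|G\setminus G'|$. Put $m=2n+9$. In time
polynomial in $2^n$, one can construct a cubic tree $T$ with $2^m$ leaves
such that the following hold.
\begin{enumerate}
\item If $D(T)=m$, then $G\setminus G'$ can be partitioned into connected
sets of sizes $n_1,\ldots,n_p$.
\item Suppose $G\setminus G'$ is partitioned into unate sets
$X_1,\ldots,X_p$ with $|X_l|=n_l$, and $G'\cup X_1\cup\dots\cup X_l$ is a
down-set for every $l$. Then $D(T)=m$.
\end{enumerate}
\end{proposition}

The construction occupies Section~\ref{sec:rigid}. To derive the theorem,
we take $G\setminus G'$ to be a union of mutually nonadjacent faces.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
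A cover by $m$ orientations is a certificate that $D(T)=m$, so the first
problem is in NP. We reduce from numerical three-dimensional matching.
Its input consists of positive integers $S$ and $a_i,b_i,c_i<S$, for
$1\le i\le N$, with $\sum_i(a_i+b_i+c_i)=NS$. The question is whether the
$3N$ numbers can be split into triples of sum $S$, each using one number
from each list. This is NP-complete even when the numbers are written in
unary \cite[Problem~SP16]{GJ}.

Let $w$ be the least power of two with $w\ge10S$, and write $32w=2^\ell$.
Put $r=\ceil{\log N}$. As $\binom{2r}r\ge2^r$, we can choose a set $Z$ of
$N$ words in $Q_{2r}$ with exactly $r$ ones. Set
\[
 G=\{z\in Q_{2r}:z\text{ has at most $r$ ones}\}\times Q_\ell,
 \qquad G'=G\setminus(Z\times Q_\ell).
\]
These are down-sets in a cube with $O(N^2S)$ points. The connected
components of $G\setminus G'$ are the $N$ faces $\{z\}\times Q_\ell$ with
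$z\in Z$, which we call \emph{bins}. Apply Proposition~\ref{prop:encode}
to the sizes
\[
 15w+a_i,\qquad 10w+b_i,\qquad 7w+c_i-S\qquad(1\le i\le N),
\]
listing all those of the first kind, then the second, then the third.
Their sum is $32wN$, as required.

Suppose $D(T)=m$. Each connected part lies in a single bin. Every part has
more than $6.9w$ points, so a bin holds at most four parts. If it holds
$\alpha,\beta,\gamma$ parts of the three kinds, then
\[
 |15\alpha+10\beta+7\gamma-32|\le4S/w<1.
\]
Thus $15\alpha+10\beta+7\gamma=32$, whose only solution in nonnegative
integers is $\alpha=\beta=\gamma=1$. The three parts fill the bin exactly,
so their numbers sum to $S$. The bins give a matching.

Conversely, assign each triple $(a,b,c)$ of a matching to a bin. Split the
bin along one coordinate into a lower and an upper facet, each with $16w$
points. Take the first $15w+a$ points of the lower facet in binary order,
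then the first $10w+b$ points of the upper facet, and then the remainder.
The first two parts are unate. Since $10w+b\le15w+a$, their union is a
down-set of the bin, so the remainder is unate too. Adding the parts to
$G'$ in the prescribed order keeps it a down-set. Hence $D(T)=m$.

Finally, suppose the vertices of $T$ embed isometrically into an
$m$-dimensional normed space. For a leaf $x$, let $u_x$ be the unit vector
from the image of its neighbor to the image of $x$. The distance between
two leaves $x,y$ exceeds the distance between their neighbors by two, so
the triangle inequality gives $\|u_x-u_y\|=2$. By a theorem of Petty
\cite{Petty}, an $m$-dimensional normed space with $2^m$ equidistant
points is isometric to $\ell_\infty^m$. The two decision problems
therefore have the same answer on every input.
\end{proof}

\section{Branches that force a prescribed shape}\label{sec:rigid}

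A branch usually realizes many different sets. We remove this freedom in
two steps. Attaching the desired set to a large face forces each fork to
split along a coordinate. A chain of smaller faces then makes the two
halves use their coordinates in the same order.

Throughout this section we pad sets with zero coordinates whenever
convenient; this does not affect which branches realize them. An
\emph{isometry} permutes and reflects coordinates, and a \emph{copy} of a
set is its image under an isometry.

\begin{lemma}\label{lem:mirror}
Let a unate set $U$ be the disjoint union of unate sets $U_0,U_1$.
Suppose each $U_j$ contains an $r$-face and has at most $2^r+2^{r-3}$
points. Then some coordinate takes one value throughout $U_0$ and the
other throughout $U_1$. Reflection in this coordinate maps one of the two
sets into the other.
\end{lemma}
\begin{proof}
Let $E_j\subseteq U_j$ be an $r$-face. Since $U_j$ is too small to contain
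an $(r+1)$-face, (U2) shows that its corners lie in $E_j$. One of
$E_0,E_1$ misses a corner of $U$, so $U$ contains an $(r+1)$-face $E$.
At most $2^{r-2}$ points of $U$ lie outside $E$, whereas an $r$-face not
contained in $E$ has at least $2^{r-1}$ points outside it. Hence $E_0$ and
$E_1$ are opposite facets of $E$, separated by a coordinate $z$.

Take a point of $U_j$ and change the coordinates fixed on $E$ to their
values there. These changes move toward a corner of $U_j$, so the result
lies in $U_j\cap E=E_j$. The coordinate $z$ has not changed. This proves
the first assertion. The second holds because $U$ is closed under one of
the two changes of $z$.
\end{proof}

\subsection{Frames}
The \emph{frame} of a possibly empty down-set $H\subseteq Q_n$ is the
down-set
\[
 \widehat H=\bigl(Q_{n+3}\times\{0\}\bigr)\ \cup\
 \bigl(H\times\{000\}\times\{1\}\bigr).
\]
Call its two parts the \emph{base} and the \emph{cap}. The cap has at most
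one eighth as many points as the base. Consequently the base is the only
$(n+3)$-face in $\widehat H$.

We define a branch $B(H)$ that realizes $\widehat H$. For $n=0$, it is
$F_3$ if $H$ is empty and $(F_3,1)$ otherwise. For $n\ge1$, let
$H_0\supseteq H_1$ be the sections of $H$ in which the last coordinate is
$0$ and $1$, and put
\[
 B(H)=(B(H_0),B(H_1)).
\]
Say that $H$ is \emph{forced} if every set realized by $B(H)$, in any
cube, is a copy of $\widehat H$. Both subsets of $Q_0$ are forced, by
Lemma~\ref{lem:realize} and (U1).

\begin{lemma}\label{lem:step}
Suppose $H_0$ and $H_1$ are forced. Suppose also that every copy of
$\widehat{H_1}$ which is a down-set contained in $\widehat{H_0}$ can be
mapped onto $\widehat{H_1}$ by an isometry preserving $\widehat{H_0}$.
Then $H$ is forced. The second hypothesis holds whenever $H_1$ is the only
down-set of its size contained in $H_0$.
\end{lemma}
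\begin{proof}
Let $B(H)$ realize $U$. By Lemma~\ref{lem:mirror} and $|H_1|\le|H_0|$,
we may apply an isometry so that
\[
 U=\bigl(\widehat{H_0}\times\{0\}\bigr)\cup\bigl(V\times\{1\}\bigr),
\]
where $V\subseteq\widehat{H_0}$ is a copy of $\widehat{H_1}$. A corner of
$U$ gives a common corner of $\widehat{H_0}$ and $V$. By (U3), we can move
it to zero by reflections preserving $\widehat{H_0}$. Now $V$ is a
down-set, and the hypothesis lets us take $V=\widehat{H_1}$. Thus $U$ is a
copy of $\widehat H$.

For the last assertion, a copy as in the hypothesis contains the base of
$\widehat{H_0}$. Its remaining points form a down-set of size $|H_1|$ in
$H_0$, which must be $H_1$.
\end{proof}

\subsection{Keys}
Fix $k\ge3$ and order the coordinates as
\[
 x_1,x_2,x_3,\ y_3,\ldots,y_k,\ x_4,\ldots,x_k.
\]
For $3\le i\le k$, consider sets in the coordinates $x_1,\ldots,x_i$ and
$y_3,\ldots,y_k$. The \emph{layers} of such a set are the subsets of $Q_i$
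obtained by fixing $y$. Let $e_j$ be the value of $y$ in which only $y_j$
is one. The set is \emph{keyed of level $i$} if its layers are as follows.
\begin{enumerate}
\item The layer at $y=0$ is
\begin{equation}\label{eq:central}
 \{x\in Q_i:x_1x_2x_3=0\ \text{ or }\ (x_4,\ldots,x_i)\in G\}
\end{equation}
for a possibly empty down-set $G\subseteq Q_{i-3}$.
\item For $3\le j\le i$, the layer at $e_j$ is the face
$L_j=\{x:x_1=\dots=x_j=0\}$.
\item For $j>i$, the layer at $e_j$ is $\{0\}$ or empty. All layers not
yet mentioned are empty.
\end{enumerate}
Keyed sets are down-sets. For $i\ge4$, the last coordinate is $x_i$, and
both sections in this coordinate are keyed of level $i-1$.

\begin{lemma}\label{lem:key}
Let $H'\subseteq H$ be keyed of the same level. Every copy of
$\widehat{H'}$ contained in $\widehat H$ can be mapped onto $\widehat{H'}$
by an isometry preserving $\widehat H$.
\end{lemma}
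\begin{proof}
Let $i$ be the level, and let $\phi$ be an isometry with
$\phi(\widehat{H'})\subseteq\widehat H$. It maps the base onto itself, so
it maps the cap of $\widehat{H'}$ into the cap of $\widehat H$.

Following \cite{Chalmers}, define the \emph{minority count} of a
coordinate in a set as the number of points at which it takes its less
frequent value. This count cannot decrease when points are added. By
\eqref{eq:central}, each of $x_1,\ldots,x_i$ has minority count at least
$3\cdot2^{i-3}$ in the cap of $\widehat{H'}$. Every other coordinate has
minority count at most $2^{i-3}$ in the cap of $\widehat H$. Therefore
$\phi$ permutes the $x$-coordinates among themselves, possibly with
reflections. It maps distinct layers of $H'$ into distinct layers of $H$,
acting on each by the same isometry $\psi$ of $Q_i$.

In both sets, the layer at zero has at least $7\cdot2^{i-3}$ points. The
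other layers with more than one point are the $L_j$ with $j<i$, of
distinct sizes $2^{i-j}$. Taking these layers in decreasing order of size,
we see that each is sent to the layer with the same value of $y$. The
one-point layers, which include $L_i=\{0\}$, must then go to one-point
layers. Thus $\psi(L_j)=L_j$ for $3\le j\le i$.

It follows that $\psi$ fixes zero and only permutes $x_1,x_2,x_3$. Such a
permutation preserves every layer of $H'$. Hence $\phi(\widehat{H'})$ can
differ from $\widehat{H'}$ only in which one-point layers of $H$ it uses.
A permutation of the corresponding coordinates $y_j$ corrects this and
preserves $\widehat H$.
\end{proof}

\begin{lemma}\label{lem:forced}
Every keyed set is forced.
\end{lemma}
\begin{proof}
We first apply the last assertion of Lemma~\ref{lem:step} in three
inductions. A down-set with at most one point is forced, since its upper
section is empty. A cube, with or without its top point, is forced, since
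its lower section is a cube and its upper section lacks at most the top
point. A keyed set of level three is obtained from such a subset of $Q_3$
by adding the coordinates $y_3,\ldots,y_k$ in turn. Each time the upper
section has at most one point, so this set is forced as well.

For higher levels, use induction on the level with Lemmas~\ref{lem:step}
and~\ref{lem:key}.
\end{proof}

\subsection{Construction of the tree}

\begin{proof}[Proof of Proposition~\ref{prop:encode}]
Put $k=n+3$. For a down-set $G\subseteq Q_n$, let $H(G)$ be the keyed set
of level $k$ determined by \eqref{eq:central}. Write $H=H(G)$ and
$H'=H(G')$. These sets use $2n+4$ coordinates, so their frames lie in
$Q_{m-1}$. The difference $\widehat H\setminus\widehat{H'}$ is a copy of
$G\setminus G'$. Define
\[
 P_0=B(H'),\qquad P_l=(P_{l-1},C_{n_l})\quad(1\le l\le p).
\]
Both $B(H)$ and $P_p$ have $|\widehat H|<2^{m-1}$ leaves. Form $T$ by
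joining these two branches and a comb with $2^m-2|\widehat H|$ leaves at a
common root. This takes time polynomial in $2^n$.

Suppose $D(T)=m$. By Lemma~\ref{lem:realize}, the three branches realize a
partition of $Q_m$. Let $U_0$ and $U_1$ be the parts realized by $B(H)$
and $P_p$. Their union is unate by (U1). By Lemma~\ref{lem:forced}, $U_0$
is a copy of $\widehat H$, and the subset of $U_1$ realized by $P_0$ is a
copy of $\widehat{H'}$. In particular, both parts contain a
$(2n+7)$-face, and Lemma~\ref{lem:mirror} applies. The parts have equal
size, so $U_1$ is also a copy of $\widehat H$. By Lemma~\ref{lem:key}, we
may assume that $U_1=\widehat H$ and that $P_0$ realizes its subset
$\widehat{H'}$. The sets realized by the combs $C_{n_l}$ then partition
$\widehat H\setminus\widehat{H'}$. They are connected by (U1), which
proves the first assertion.

Now suppose $X_1,\ldots,X_p$ are as in the second assertion. The comb
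$C_{n_l}$ realizes every copy of $X_l$. By induction, $P_l$ realizes the
frame of $H(G'\cup X_1\cup\dots\cup X_l)$, and so $P_p$ realizes
$\widehat H$. Assign $\widehat H\times\{0\}$ to $B(H)$ and
$\widehat H\times\{1\}$ to $P_p$. Their union is a down-set, so the third
branch realizes its complement. Lemma~\ref{lem:realize} gives $D(T)=m$.
\end{proof}

\section{Closing remarks}\label{sec:closing}

At every non-integer distortion, the leaf count determines the worst-case
dimension of a tree up to $O((\log\log t)^2)$. At distortion one, even
deciding whether the leaf bound is attained is NP-complete.

We have not determined whether $D(T)\le(1+o(1))\log t$ for all trees.
Theorem~\ref{thm:main} comes close to the range in which the two problems
coincide. Suppose $T$ has unit edges and diameter $h$, and consider an
embedding with distortion $1+1/h$. Across any path with $l$ edges, some
coordinate changes by more than $l-1$, and is therefore strictly monotone
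on its vertices. This gives an orientation cover, so $D_{1+1/h}(T)=D(T)$.
For trees of logarithmic diameter, the isometric problem thus begins at
$\eps$ of order $1/\log t$. Our bound has coefficient one as soon as
$\eps\log t/(\log\log t)^2\to\infty$.

For integer $\Delta\ge2$, our results place the coefficient between
$1/\log(\Delta+1)$ and $1/\log\Delta$. What is its value? One may also ask
whether the error term can be made independent of the tree, so that
\[
 D_{1+\eps}(T)\le\ceil{\log t}+C(\eps).
\]
By the preceding observation, Chalmers's question about an additive
constant asks whether this holds with $C(\eps)$ bounded as $\eps\to0$.

\end{document}
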